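\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{vprime}{Visual primeness}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Polyhedra, chords, and primeness of links]{Checkerboard polyhedra, chords, and visual primeness of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feller, Lewark, and Orbegozo Rodriguez proved that alternative links are visually prime, using partial monodromies of incompressible surfaces and the right-veeringness of strongly quasipositive surfaces. We give a short, elementary proof, which consists of one Euler characteristic count and one comparison of chord lengths in a circle. It assumes no earlier primeness theorem and no result on incompressible surfaces.

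The same proof applies to all homogeneously adequate diagrams. In particular, homogeneous diagrams and semi-adequate diagrams are visually prime.
\end{abstract}

\maketitle

\section{Introduction}

We study when a connected sum decomposition of a link in $S^3$ can be seen in a given diagram. Menasco showed that it can be seen in alternating diagrams~\cite{Men84}, Cromwell did so for positive braids~\cite{Cro93}, and Ozawa for positive diagrams~\cite{Oza02}. Feller, Lewark, and Orbegozo Rodriguez treated homogeneous braids~\cite{FLO24}, and then Kauffman's alternative diagrams~\cite[Theorem~6.2]{FLO25}, which include all of the above.

Their proof for alternative diagrams rests on a composition formula for partial monodromies of Murasugi sums, on a right-veeringness theorem obtained through a sequence of Hopf plumbings, on the incompressibility of the surfaces involved, and on the previously known case of special alternating diagrams. The proof in this paper needs none of these.

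\subsubsection*{Visual primeness}
Orientations play no role in our argument, so we state the result for homogeneously adequate diagrams (Definition~\ref{def:ha}). Every alternative diagram is of this kind.

\begin{vprime}[Theorem~\ref{thm:main}]
In every homogeneously adequate diagram of a non-prime link, some circle meeting the diagram in two points gives rise to a decomposition sphere.
\end{vprime}

This covers Cromwell's homogeneous diagrams~\cite{Cro89} as well as semi-adequate diagrams. To our knowledge both cases are new. The semi-adequate case was conjectured in \cite[Problem~10.6]{FKP13} and \cite{FKP15}, and proved under an additional hypothesis in \cite[Corollary~1.3]{FKP15}. Ozawa posed the general problem in \cite[Section~5]{Oza11}.

\subsubsection*{Polyhedra and chords}
We give each block of the state graph its own pair of checkerboard polyhedra. The blocks that share a state circle $C$ are arranged around it like the pages of a book, separated by disks spanning $C$. A sphere that meets the link twice cuts each of these disks in a system of chords. Euler's formula shows that, from one disk to the next, the chords turn in a direction prescribed by the type of the block in between. We can arrange the pages so that blocks of equal type are consecutive. Since all the chord systems have the same total length, the chords issuing from a point of the link then cannot turn at all, and this forces the sphere to be trivial or the diagram to be composite.

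\subsubsection*{Earlier work}
The idea that summands of equal sign turn arcs in the same direction, while summands of opposite sign are handled by comparing two chord systems in a disk, comes from \cite{FLO24,FLO25}. Lemma~\ref{lem:turn} is a combinatorial substitute for their veering, and the sum in Proposition~\ref{prop:agree} replaces \cite[Lemma~3.7]{FLO24}. Checkerboard polyhedra and the minimization of saddles go back to Menasco~\cite{Men83,Men84}. Splitting along blocks is the Murasugi decomposition used in \cite{Cro89,Oza11}, and the polyhedra of the blocks appear as the lower polyhedra of \cite{FKP13,BMPW15}. The count in Lemma~\ref{lem:count} is a variant of Casson's combinatorial area; see~\cite{Lac00}. Apart from the standard description of checkerboard polyhedra, we use no results from these papers.

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} constructs the polyhedra. Section~\ref{sec:spheres} analyzes how a sphere meets them. Section~\ref{sec:prime} deduces visual primeness.

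\section{Preliminaries on states and their polyhedra}\label{sec:prelim}

\subsection{States and blocks}
Diagrams lie on $S^2\subset S^3$. A \emph{state} of a diagram $D$ assigns to each crossing a \emph{type}, $A$ or $B$, which selects one of its two smoothings. Smoothing all crossings produces the \emph{state circles}. The \emph{state graph} has a vertex for each state circle and an edge for each crossing. Its \emph{blocks} are its maximal connected subgraphs without a cut vertex; a block may be a single edge. Each crossing belongs to exactly one block. A block stays connected when one vertex is deleted, so it lies on one side of every state circle.

\begin{definition}[\cite{Oza11,BMPW15}]\label{def:ha}
A diagram is \emph{homogeneously adequate} if it has a state whose graph has no loops and in which all crossings of any one block have the same type.
\end{definition}

\begin{example}\label{ex:classes}
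For the oriented smoothing of an oriented diagram, the state circles are the Seifert circles, the state graph has no loops, and the type of a crossing is given by its sign. A connected diagram is \emph{alternative} if any two crossings in the same component of the complement of the Seifert circles have the same sign; a disconnected diagram is alternative if its components are (see \cite{Kau83} and \cite[Section~6]{FLO25}). The crossings of a block all lie in one component of that complement, so alternative diagrams are homogeneously adequate.

More generally, a diagram is \emph{homogeneous} if the oriented smoothing satisfies Definition~\ref{def:ha}. It is \emph{semi-adequate} if the all-$A$ or the all-$B$ state does.
\end{example}

\subsection{Checkerboard polyhedra}
Given a connected diagram of a link $L$, join the two strands at each crossing by a vertical \emph{crossing arc}. Let $\Lambda$ be the union of $L$ and the crossing arcs. We recall the standard picture from~\cite{Men83}. The regions of the diagram extend to disks attached to $\Lambda$, called \emph{faces}, which cut $S^3$ into an upper and a lower ball. The four faces at a crossing arc have the same cyclic order as the four regions at the crossing. In the upper ball, the two faces on either side of an edge of the diagram meet along that edge and along the crossing arcs at which it ends as an understrand. In the lower ball the same holds with overstrands. These two balls are the \emph{checkerboard polyhedra}.

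From here to the end of Section~\ref{sec:spheres}, $D$ is a connected diagram of $L$ with at least one crossing, and we fix a state as in Definition~\ref{def:ha}. We identify each state circle with the corresponding cycle in $\Lambda$, which consists alternately of arcs of $L$ and crossing arcs. It is embedded because the state graph has no loops. Orient the state circles arbitrarily.

For a block $b$, let $D_b$ be the diagram made from the circles and crossings of $b$ alone. Each circle of $b$ bounds a region of $D_b$. Color these regions black and the others white. This is a checkerboard coloring whose graph of black regions is $b$, and $D_b$ is alternating because its crossings all have the same type. If $C$ is a circle of $b$, a \emph{$b$-gap} of $C$ is a component of what remains of $C$ after removing the crossing arcs of $b$. The $b$-gaps correspond to the edges of $D_b$. They may contain crossing arcs of other blocks.

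\subsection{Arranging the blocks around a state circle}

\begin{proposition}\label{prop:complex}
There is a $2$-complex $X\subset S^3$ with $1$-skeleton $\Lambda$, and with faces colored black and white, that has the following properties.
\begin{enumerate}[(i)]
\item $X$ cuts $S^3$ into balls, two for each block $b$. The two balls of $b$ are the checkerboard polyhedra of $D_b$, glued to each other along their white faces as usual, with the $b$-gaps in place of the edges of $D_b$.
\item A state circle $C$ that lies in $k$ blocks bounds $k$ black faces $F_1,\dots,F_k=F_0$. The blocks can be numbered $b_1,\dots,b_k$ so that a right-handed meridian of $C$ passes from $F_{i-1}$ through the two balls of $b_i$ to $F_i$.
\item In this cyclic order, the blocks of type $A$ are consecutive, and hence so are those of type $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the union of the state circles in $S^2$, a thin half-twisted band for each crossing, and, for each circle that lies in only one block, the disk it bounds in $S^2$ on its empty side. Shrinking each band lengthwise to a crossing arc turns $Y$ into $\Lambda$ with these disks attached. We show by induction on the number of blocks that $X$ exists and has these disks among its black faces. If there is only one block, take the checkerboard faces of $D$.

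Otherwise some circle $C$ lies in $k\geq2$ blocks. Then $Y\setminus C$ has $k$ components, one for each of these blocks. Adding $C$ to them gives the \emph{branches} $Y_1,\dots,Y_k$. Each branch lies on one side of $C$, and we give it the type of its block at $C$. Number the branches in this order: type $B$ on the first side, type $A$ on the first side, type $A$ on the second side, type $B$ on the second side.

Make $C$ round, and view $S^3$ as an open book with binding $C$ whose pages are disks. The two halves of $S^2$ are opposite pages. Rotate each branch about $C$ by less than $\pi/2$, so that the branches lie close to $k$ different pages, in the order of their numbering. Branches on the same side have disjoint projections away from $C$. Hence they never collide, and the rotation is an isotopy of $Y$. Choose pages $F_1,\dots,F_k=F_0$ such that the wedge $W_i$ between $F_{i-1}$ and $F_i$ contains $Y_i$. Shrink the bands inside their wedges, keeping $C$ in place.

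The circles and crossings of $Y_i$ form a diagram with fewer blocks than $D$, in which $C$ lies in only one block. By induction it has a complex $X_i$ in which the black face of $C$ is the page opposite $Y_i$. Cutting $S^3$ open along this page gives a wedge of angle $2\pi$. Compress that wedge onto $W_i$, fixing $Y_i$, and let $X$ be the union of the images of the $X_i$. Properties (ii) and (iii) hold at $C$ by construction. Everything else is inherited from the $X_i$.
\end{proof}

In the notation of (ii), we call the ball of $b_i$ that follows $F_{i-1}$ its \emph{first ball} at $C$, and the one that precedes $F_i$ its \emph{second ball}.

\begin{lemma}\label{lem:local}
Let $b$ be a block, $C$ a circle of $b$, and $g$ a $b$-gap of $C$.
\begin{enumerate}[(a)]
\item The gap $g$ lies on exactly one white face $R$ of $b$, and $R$ contains no other $b$-gap of $C$.
\item Exactly four of the sectors around a crossing arc of $b$ belong to the balls of $b$. There, each white face of $b$ is flanked by black faces of two different circles.
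\item In each ball of $b$, the face $R$ meets the black face of $C$ along exactly one crossing arc of $b$. Either this is the arc at the end of $g$ in the first ball and the arc at the start of $g$ in the second, or it is the other way round. Which case occurs depends only on the type of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:complex}(i), these are statements about $D_b$. Part (a) holds because $b$ has no cut vertex, and (b) because it has no loops. Since $D_b$ is alternating, $g$ is an understrand at one end and an overstrand at the other. Together with (a), this gives the first two sentences of (c). For the last, view $D_b$ from the first ball. Then that ball is the upper one, and $C$ runs counterclockwise around its black region. The type of $b$, which is the same from both sides of $S^2$, now determines at which end $g$ is an understrand.
\end{proof}

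We call $b$ \emph{forward} in the first case of (c), and \emph{backward} in the second. By Proposition~\ref{prop:complex}(iii), the forward blocks around any state circle are consecutive.

\section{Spheres and their chords}\label{sec:spheres}

\subsection{Minimal position}
Let $S$ be a sphere that meets $L$ transversely in zero or two points, the \emph{punctures}. Its intersection points with crossing arcs are its \emph{saddles}. By an isotopy of $S^3$ preserving $L$, make $S$ transverse to $X$ with as few saddles as possible. Then $S\cap X$ consists of closed curves, which we ignore, and a graph whose vertices are the saddles and punctures. Each edge of this graph is black or white, according to the face containing it.

\begin{lemma}\label{lem:minimal}
Let $\alpha$ be an edge in a black face $F$.
\begin{enumerate}[(a)]
\item The two ends of $\alpha$ do not lie on the same crossing arc.
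\item If $\alpha$ joins a puncture $x$ to a crossing arc $c$, then both arcs of $\partial F$ between $x$ and $c$ contain further crossing arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, $\alpha$ cuts off a disk from $F$ whose boundary consists of $\alpha$ and part of a crossing arc $c$. If (b) fails, it cuts off a disk whose boundary consists of $\alpha$, part of $c$, and an arc of $L$ meeting no other crossing arc. In both cases, push $c$ across this disk to just beyond $\alpha$; in the second case its endpoint slides along $L$. This removes at least one saddle and creates none. The inverse isotopy, applied to $S$, contradicts minimality.
\end{proof}

\subsection{Counting corners}
Let $G$ be a connected component of the graph. The components of $S\setminus G$ are disks, which we call \emph{cells}. They may contain other parts of $S\cap X$. Near its boundary, a cell lies in a single ball, say a ball of the block $b$, and its sides are alternately black and white. A corner of the cell is \emph{square} if it lies on a crossing arc of $b$, and a \emph{cusp} if it lies in a $b$-gap.

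By Lemma~\ref{lem:local}(b), there are exactly four square corners at each saddle. There are none at a puncture. By Lemma~\ref{lem:local}(a), exactly one white edge of $b$ leaves a vertex in a $b$-gap. The two corners on either side of this edge at that vertex are cusps, one in each ball of $b$. We call them \emph{twins}. Finally, a bigon with one cusp and one square corner is called \emph{mixed}.

\begin{lemma}\label{lem:count}
The graph $G$ contains two punctures. For each pair of twins, either both lie in bigons with two cusps, or one lies in a mixed bigon and the other in a quadrilateral.
\end{lemma}

\begin{proof}
No bigon has two square corners. Indeed, by Lemma~\ref{lem:local}(c) both corners would lie on the same crossing arc, contrary to Lemma~\ref{lem:minimal}(a).

Next, the twin of the cusp of a mixed bigon does not lie in a bigon. Otherwise the two bigons would share their white edge, and their black edges would lie in faces bounded by the same state circle, namely the one containing the gap. At the other end of the white edge, this contradicts Lemma~\ref{lem:local}(b). Thus, if $N$ is the number of mixed bigons and $Z$ is the number of cusps in cells other than bigons, taking twins shows that $N\leq Z$.

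Suppose that $G$ has $n$ saddles, $m\leq2$ punctures, $e$ edges, and $r$ cells. For a cell $f$, let $|f|$ be its number of corners and $z(f)$ its number of cusps. Then $\sum|f|=2e$ and $\sum(|f|-z(f))=4n$. Euler's formula $n+m-e+r=2$ gives
\[
\sum_f\bigl(|f|-4+z(f)\bigr)=4e-4r-4n=4m-8.
\]
A bigon with two cusps contributes $0$ to this sum, and a mixed bigon contributes $-1$. All other cells have $|f|\geq4$. Therefore
\[
(Z-N)+\sum_{|f|\geq4}\bigl(|f|-4\bigr)=4m-8\leq0.
\]
Every term on the left is non-negative. So $m=2$, every cell is a bigon or a quadrilateral, and $Z=N$. The last equality says that every cusp in a quadrilateral has its twin in a mixed bigon.
\end{proof}

As a by-product we recover a known fact~\cite[Theorem~2.15]{Oza11}.

\begin{corollary}\label{cor:nonsplit}
The link $L$ is not split.
\end{corollary}

\begin{proof}
A sphere disjoint from $L$ has no saddles in minimal position, since a saddle would lie in a component $G$ without punctures. So the sphere misses the connected graph $\Lambda$, and $L$ lies on one side of it.
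\end{proof}

\subsection{The chords at a puncture agree}
Now let $S$ have two punctures, and let $G$ be the component containing them. Fix a state circle $C$, with blocks $b_i$ and black faces $F_i$ as in Proposition~\ref{prop:complex}. Let $P$ be the set of vertices of $G$ on $C$. Each $p\in P$ is an end of exactly one edge in $F_i$. We think of this edge as a chord, and denote its other end by $p_i\in P$.

Collapse each crossing arc of $C$ to a point, and give the resulting oriented circle $\overline C$ length $1$. By Lemma~\ref{lem:minimal}(a), the points $p$ and $p_i$ remain distinct in $\overline C$. Let $\ell_i(p)\in(0,1)$ be the distance from $p$ to $p_i$ along the orientation of $\overline C$. The values of $\ell_i$ at the two ends of a chord add up to $1$, so
\begin{equation}\label{eq:sum}
\sum_{p\in P}\ell_i(p)=\frac{|P|}{2}\qquad\text{for every }i.
\end{equation}

\begin{lemma}\label{lem:turn}
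Let $p\in P$ lie in the $b_i$-gap $g$. Then at least one of $p_{i-1}$ and $p_i$ lies in the closure of $g$ in $\overline C$. Moreover, $\ell_{i-1}(p)\leq\ell_i(p)$ if $b_i$ is forward, and $\ell_{i-1}(p)\geq\ell_i(p)$ if $b_i$ is backward.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:count} to the twins of $b_i$ at $p$. If both lie in bigons with two cusps, then $p_{i-1}$ and $p_i$ both equal the other end of the white edge. That point lies in $g$ by Lemma~\ref{lem:local}(a), and we are done.

Otherwise one twin lies in a mixed bigon, in a ball $Q$ of $b_i$, and the other lies in a quadrilateral $f$. Let $c$ be the crossing arc at the start or end of $g$ that Lemma~\ref{lem:local}(c) assigns to $Q$. Both sides of the bigon run from $p$ to $c$. This proves the first assertion.

Let $q$ be the other end of the black side of $f$ at $p$. We claim that $q\notin g$. If $q\in g$, then $f$ has a cusp at $q$, and its twin lies in a mixed bigon in $Q$. So the white edge leaving $q$ also ends on $c$. Three consecutive sides of $f$ then run from $c$ to $p$, from $p$ to $q$, and from $q$ to $c$. The fourth side is black and has both ends on $c$, contrary to Lemma~\ref{lem:minimal}(a).

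Suppose that $b_i$ is forward. If $Q$ is the first ball, then $p_{i-1}$ lies at the end of $g$ and $p_i=q\notin g$. If $Q$ is the second ball, then $p_i$ lies at the start of $g$ and $p_{i-1}=q\notin g$. In both cases $\ell_{i-1}(p)\leq\ell_i(p)$. If $b_i$ is backward, the start and end of $g$ are exchanged and the inequality is reversed.
\end{proof}

\begin{proposition}\label{prop:agree}
If $x$ is a puncture on $C$, then $\ell_0(x)=\ell_1(x)=\dots=\ell_k(x)$.
\end{proposition}

\begin{proof}
Renumber cyclically so that $b_1,\dots,b_j$ are forward and $b_{j+1},\dots,b_k$ are backward, where $0\leq j\leq k$. For $p\in P$, Lemma~\ref{lem:turn} gives
\begin{align*}
\ell_0(p)&\leq\ell_1(p)\leq\dots\leq\ell_j(p)
&&\text{unless $p$ is on a crossing arc of a forward block,}\\
\ell_k(p)&\leq\ell_{k-1}(p)\leq\dots\leq\ell_j(p)
&&\text{unless $p$ is on a crossing arc of a backward block.}
\end{align*}
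At least one line applies to every $p$, and $\ell_k=\ell_0$. Hence $\ell_0\leq\ell_j$ on all of $P$, and \eqref{eq:sum} forces $\ell_0=\ell_j$. Both lines apply to $x$, so at $x$ all the inequalities are equalities.
\end{proof}

\section{Homogeneously adequate links are visually prime}\label{sec:prime}

Our terminology is that of \cite[Section~6]{FLO25}. A sphere $S$ meeting a link $L$ transversely in two points cuts one component of $L$ into two subarcs. Call such a subarc \emph{trivial} if an isotopy of $L$ moves it into $S$, that is, if together with an arc in $S$ it bounds a disk whose interior misses $L\cup S$. If neither subarc is trivial, $S$ is a \emph{decomposition sphere}. A link without decomposition spheres is \emph{prime}.

A \emph{decomposition circle} of a diagram meets it transversely in two non-crossing points, in such a way that both resulting subarcs have crossings. For a connected diagram, this just means that there are crossings on both sides of the circle. The circle is \emph{honest} if capping it off above and below $S^2$ gives a decomposition sphere.

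\begin{theorem}\label{thm:main}
Every homogeneously adequate diagram of a non-prime link has an honest decomposition circle.
\end{theorem}

By Example~\ref{ex:classes}, this contains \cite[Theorem~6.2]{FLO25}.

\begin{corollary}
Every alternative, homogeneous, or semi-adequate diagram of a non-prime link has an honest decomposition circle.\qed
\end{corollary}

We first treat diagrams that have no decomposition circle at all. The link $L'$ below is included only to accommodate disconnected diagrams.

\begin{lemma}\label{lem:prime}
Let $L$ have a connected, homogeneously adequate diagram $D$ without decomposition circles. Let $L'$ be a possibly empty link in a ball disjoint from $L$. Then no decomposition sphere of $L\cup L'$ meets $L$.
\end{lemma}

\begin{proof}
Let $S$ be a sphere disjoint from $L'$ that meets $L$ transversely in two points $x$ and $y$. We find a disk $E$, with interior disjoint from $L\cup L'$, that is bounded by an arc $\alpha\subset S$ and one of the two subarcs of $L$. If $D$ has no crossings, $S$ cuts such a disk off a spanning disk of $L$ that misses $L'$. So assume that $D$ has crossings. We may take the ball containing $L'$ to be disjoint from $X$. The moves in Lemma~\ref{lem:minimal} are supported near $X$, so Section~\ref{sec:spheres} applies with $L'$ held fixed.

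Let $C$ be the state circle through $x$. We begin with an observation.
\begin{itemize}
\item[$(*)$] If two points of $C$ away from the crossing arcs cut $C$ into two arcs, and no block has crossings on both arcs, then one of the arcs has no crossings.
\end{itemize}
Suppose that both arcs have crossings. Then the two points lie on different edges of $D$. The branches at $C$ meet only in $C$, and each is attached to just one of the arcs. So deleting the two edges disconnects the underlying $4$-valent plane graph of $D$. A $4$-valent graph has no bridges, so this edge cut is minimal. By planar duality, some circle meets $D$ in just these two points, and it has crossings on both sides. This contradicts our hypothesis and proves~$(*)$.

By Proposition~\ref{prop:agree}, all chords from $x$ end at the same point $w$ of $\overline C$. By the first assertion of Lemma~\ref{lem:turn}, $w$ lies in the closure of the $b_i$-gap containing $x$, for every $i$. Thus, for every block, at least one of the two open arcs of $\overline C$ between $x$ and $w$ contains none of its crossings.

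Suppose that $w$ is a crossing, belonging to the block $b$. Let $I$ be an open arc between $x$ and $w$ that contains no crossing of $b$. Apply $(*)$ to $x$ and a point of $I$ close to $w$. One of the two resulting arcs contains the crossing $w$, so $I$ contains no crossings at all. This contradicts Lemma~\ref{lem:minimal}(b).

Hence $w=y$. By $(*)$, one of the arcs of $C$ between $x$ and $y$ has no crossings, and so is a subarc of $L$. Together with the chord $\alpha\subset F_0$ from $x$ to $y$, it bounds the desired disk $E\subset F_0$.

The interior of $E$ meets $S$ only in circles, and each of these bounds a disk in $S\setminus\alpha$. Take an innermost such disk, substitute it for the subdisk of $E$ with the same boundary, and push it off $S$. This reduces the number of circles and creates no intersections with $L\cup L'$. Once no circles remain, $E$ shows that the subarc is trivial.
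\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be a homogeneously adequate diagram without honest decomposition circles, and let $S$ be a sphere meeting its link transversely in two points. We show that $S$ is not a decomposition sphere. Both points lie on the link $L$ given by one connected component of $D$, and the remaining link $L'$ lies in a ball disjoint from $L$. That component of $D$ has no honest decomposition circle either, since such a circle could be moved off the other components and would then be honest for $D$.

Among the connected, homogeneously adequate diagrams of $L$ without honest decomposition circles, let $D_1$ have the fewest crossings. Suppose that $D_1$ has a decomposition circle. It is not honest, so the subarc on one side is trivial. By Corollary~\ref{cor:nonsplit}, that side contains no other component of $L$. Replacing it by an arc without crossings therefore gives a connected diagram $D_2$ of $L$ with fewer crossings. The state graph of $D_2$ is a subgraph of that of $D_1$, so $D_2$ is homogeneously adequate. By the choice of $D_1$, the diagram $D_2$ has an honest decomposition circle. We recover $D_1$ by inserting the deleted trivial arc in a small disk that misses this circle. The circle is then honest for $D_1$, which is a contradiction.

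So $D_1$ has no decomposition circle, and Lemma~\ref{lem:prime} shows that $S$ is not a decomposition sphere of $L\cup L'$.
\end{proof}

\end{document}
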